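\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\nuc}[1]{\lVert #1\rVert_{*}}
\newcommand{\nk}[1]{\lVert #1\rVert_{(k)}}
\newcommand{\Xs}{X_\sharp}
\newcommand{\Us}{U_\sharp}
\newcommand{\Vs}{V_\sharp}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}

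\begin{document}

\title{Low-Rank Phase Retrieval by Anchored Regression:\\ A Short Proof by Averaging the Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anchored regression recovers a low-rank $d_1\times d_2$ matrix from phaseless measurements by convex programming, starting from a rough guess. Lee, Bahmani, Eldar and Romberg proved that it is stable in two scenarios: a complex rank-$1$ target with rank-$1$ measurements, and a real rank-$r$ target with Gaussian measurements.

We give one short proof of both theorems. It averages the linearized constraints with explicit bounded weights. The mean of such an average can be computed exactly, and the only concentration result needed is the scalar Bernstein inequality. The proof also removes the logarithmic factors from both sample complexities.
\end{abstract}

\section{Introduction}

Low-rank phase retrieval asks for a $d_1\times d_2$ matrix $\Xs$ of small rank, given only the intensities
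\begin{equation}\label{eq:model}
y_m=|\ip{\Phi_m}{\Xs}|^2+\xi_m,\qquad m=1,\dots,M.
\end{equation}
Lee, Bahmani, Eldar and Romberg \cite{LBER} estimate $\Xs$ by the convex program
\begin{equation}\label{eq:prog}
\begin{array}{ll}
\text{minimize} & f(X):=\lambda\nuc{X}-\re\ip{X_0}{X}\\[3pt]
\text{subject to} & \displaystyle\frac1M\sum_{m=1}^M\big(|\ip{\Phi_m}{X}|^2-y_m\big)_+\le\eta .
\end{array}
\end{equation}
The \emph{anchor} $X_0$ is a rough guess built from the singular vectors of an approximation to $\Xs$, and $\lambda>0$ is a regularization parameter. The tolerance is $\eta=\frac1M\sum_m(-\xi_m)_++\epsilon$ with $\epsilon\ge0$, so $\Xs$ is feasible. Errors are measured against the noise level
\[
\nu:=\frac1M\sum_{m=1}^M|\xi_m|+\epsilon .
\]

There are two scenarios. In the first, $\Xs$ is real of rank $r$ and the $\Phi_m$ are independent with
\begin{equation}\label{eq:gauss}
\operatorname{vec}(\Phi_m)\sim\mathcal N(0,I).
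\end{equation}
In the second, $\Xs$ is complex of rank $1$ and
\begin{equation}\label{eq:rank1}
\Phi_m=a_mb_m^*,\qquad a_m\sim\mathcal{CN}(0,I_{d_1}),\quad b_m\sim\mathcal{CN}(0,I_{d_2}),
\end{equation}
with all these vectors independent. The main theorems of \cite{LBER} bound the error by a constant times $\nu/\fro{\Xs}$. They require $M\gtrsim r(d_1+d_2)\log(d_1+d_2)$ and $M\gtrsim(d_1+d_2)\log^2M$, respectively.

Our contribution is a simpler proof, which needs neither logarithm. Write the error as $H=h\Xs+D$ with $D$ orthogonal to $\Xs$. Optimality shows that $H$ is controlled by $h$ plus a large multiple of the correlation of $D$ with some low-rank matrix $P$. That is, $H$ is controlled by a \emph{linear} functional of $H$. Feasibility bounds every nonnegative combination of the linearized constraints, so it suffices to find a combination close to this functional. We keep the measurements for which $|\ip{\Phi_m}{\Xs}|$ is small, and reweight them according to one sign. The mean of the resulting combination is computed for a single Gaussian vector (Lemma~\ref{lem:weights}). The first scenario uses this computation once. The second uses it for $a_m$ and for $b_m$ and multiplies the results.

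\section{Application: Phaseless blind deconvolution}

The motivation for \eqref{eq:rank1} in \cite{LBER} comes from the subspace model of \cite{ARR}. Suppose that two signals in $\mathbb C^M$ have the form $S_1u$ and $S_2\bar v$ with known $S_1,S_2$, and let $F$ be the unitary Fourier matrix. The $m$th Fourier coefficient of their circular convolution is $\sqrt M\,(a_m^*u)(v^*b_m)$, where $a_m^*$ and $b_m^\top$ are the $m$th rows of $FS_1$ and $FS_2$. The squared Fourier magnitudes therefore follow \eqref{eq:model} with $\Xs=uv^*$, up to scaling. Independent standard complex Gaussian entries in $S_1,S_2$ give exactly \eqref{eq:rank1}.

\section{Related Work}

Anchored convex programs for phase retrieval are due to Bahmani and Romberg \cite{BR17} and to Goldstein and Studer \cite{GS}. Bahmani and Romberg \cite{BR19} then treated general convex equations and regularizers by the small-ball method. The proof in \cite{LBER} adapts their theorem and estimates two quantities in each scenario. One is a Rademacher complexity, bounded by the noncommutative Rosenthal inequality \cite{JZ}. The other is a small-ball probability. For \eqref{eq:rank1} it requires a long case analysis with two-sided tail bounds for Gaussian chaos \cite{Lat}, and an extra cone to control the complex phase. We keep the two starting points of \cite{BR19,LBER}, namely linearization of the constraints and the subgradient inequality for the nuclear norm. None of the other ingredients is needed here.

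Hand and Voroninski gave a proof by concentration and covering for real, noiseless, unstructured phase retrieval \cite{HVa}. For sparse vectors \cite{HVb} they split the error along the target, as we do, and then apply a theorem from one-bit compressed sensing. Salehi, Abbasi and Hassibi \cite{SAH} analyzed the regularized program asymptotically. These works concern unstructured Gaussian measurements and do not cover \eqref{eq:rank1}. Ahmed, Aghasi and Hand \cite{AAH} solve phaseless blind deconvolution by a different convex program, without an anchor, from $M\gtrsim(d_1+d_2)\log^2M$ measurements.

Our weighted averages are inexact dual certificates in the sense of Gross \cite{Gro}. The closest use of this technique is by Cand\`es and Li \cite{CL}, whose bounded, truncated weights remove a logarithm for PhaseLift and give $\ell_1$ stability. They pair one certificate per target with separate isometry estimates. We use a finite family of certificates, which makes such estimates unnecessary. The fact that weighting a Gaussian vector by a sign produces a mean in a chosen direction is familiar from Plan and Vershynin \cite{PV}. Covering low-rank matrices through their factors follows Cand\`es and Plan \cite{CP}.

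\section{Main Results}

Let $\F$ be $\mathbb R$ or $\mathbb C$, according to the scenario. We write $\ip AB=\operatorname{tr}(A^*B)$ and
\[
\dist(A,B)=\min_{\zeta\in\F,\ |\zeta|=1}\fro{A-\zeta B}.
\]
The symbols $C,C_0,C_1,c,c_0$ denote positive numerical constants.

\begin{theorem}\label{thm:rank1}
Let $\Xs=\sigma uv^*$, with $\sigma>0$ and complex unit vectors $u,v$, be measured as in \eqref{eq:model} and \eqref{eq:rank1}. If
\[
M\ge C_0(d_1+d_2),
\]
then the following holds with probability at least $1-e^{-cM}$. For all noise values, all $\epsilon\ge0$, all $\lambda\in[0.5,0.9]$, and every anchor $X_0=u_0v_0^*$ with unit vectors $u_0,v_0$ and
\[
\dist(X_0,uv^*)\le\delta\le0.2,
\]
the program \eqref{eq:prog} has a solution. Every solution $\widehat X$, with leading singular vectors $\widehat u,\widehat v$, satisfies
\[
\dist(\widehat X,\Xs)\le\frac{C_1\nu}{\fro{\Xs}},
\qquad
\max\{\sin\angle(\widehat u,u),\ \sin\angle(\widehat v,v)\}\le\frac{2C_1\nu}{\fro{\Xs}^2}.
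\]
\end{theorem}

This contains \cite[Theorem~4.1]{LBER}, including the choice $\lambda=0.9-\delta$ made there.

\begin{theorem}\label{thm:gauss}
Let $\Xs$ be a real matrix of rank $r$, with compact singular value decomposition $\Us\Sigma_\sharp\Vs^\top$ and condition number $\kappa$, measured as in \eqref{eq:model} and \eqref{eq:gauss}. Let $\lambda\in(0,1)$. If
\[
M\ge C_0\lambda^{-2}\,r(d_1+d_2),
\]
then the following holds with probability at least $1-e^{-cM}$. For all noise values, all $\epsilon\ge0$, and every anchor $X_0=U_0V_0^\top$ with $U_0^\top U_0=V_0^\top V_0=I_r$ and
\begin{equation}\label{eq:anchorr}
\dist(X_0,\Us\Vs^\top)\le\delta\sqrt r,\qquad \frac{\delta}{1-\lambda}\le0.45\,(2.8-\kappa),
\end{equation}
the program \eqref{eq:prog} has a solution, and every solution satisfies $\dist(\widehat X,\Xs)\le C_1\nu/\fro{\Xs}$.
\end{theorem}

\begin{rem}
The statement of \cite[Theorem~4.2]{LBER} shows no dependence on $\lambda$, but its proof takes $\lambda=0.9-\delta$. Then \eqref{eq:anchorr} forces $\lambda>0.47$, so Theorem~\ref{thm:gauss} contains that result. For unrestricted $\lambda$, some dependence is unavoidable. If $M<d_1d_2$ and $X_0=\Us\Vs^\top$, then almost surely there is a matrix $N$ orthogonal to all $\Phi_m$ with $\ip{X_0}{N}>0$. The program is unbounded whenever $\lambda<\ip{X_0}{N}/\nuc N$.
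\end{rem}

In both theorems the event of high probability does not depend on the anchor or the noise. The anchor may therefore be computed from the same data, for example by the spectral method of \cite[Section~4.2]{LBER}. We do not revisit that construction.

\section{Proof of Main Results}

Dividing $\Xs$ by $\fro{\Xs}$, and $\xi_m,\epsilon$ by $\fro{\Xs}^2$, divides the solutions of \eqref{eq:prog} by $\fro{\Xs}$. So we assume $\fro{\Xs}=1$ from now on. Multiplying $X_0$ by a unimodular scalar multiplies the solutions by the same scalar, so we may also choose the phase of $X_0$ freely.

\subsection{Analysis of anchored regression by weighted averages}

Let $\Xs=\Us\Sigma_\sharp\Vs^*$ have rank $r$, and fix an integer $k\ge2r$ and a number $\mu\in(0,1]$. Put
\[
\cS_k=\{P\in\F^{d_1\times d_2}:\rank P\le k,\ \fro P\le1\},
\qquad
\nk D=\max_{P\in\cS_k}\re\ip PD .
\]
Thus $\nk D$ is the Euclidean norm of the $k$ largest singular values of $D$, and $|\ip AD|\le\fro A\nk D$ whenever $\rank A\le k$. We use three lemmas, proved in Appendices~\ref{app:norm}--\ref{app:weights}. The first records standard properties of this norm.

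\begin{lemma}\label{lem:norm}
\textup{(i)} For all $A,D$ we have $|\ip AD|\le\nk A\big(\nk D+\nuc D/\sqrt k\big)$. In particular, $\fro D\le\nk D+\nuc D/\sqrt k$.

\textup{(ii)} There is a set $\cQ\subset\cS_k$ with $|\cQ|\le81^{k(d_1+d_2)}$ such that $\nk D\le2\max_{Q\in\cQ}\re\ip QD$ for all $D$.
\end{lemma}

The second lemma extracts what we need from optimality. The anchor enters only through the matrix $W=X_0-\lambda\Us\Vs^*$. We require that $\ip W{\Xs}$ be real and that
\begin{equation}\label{eq:W}
\rank W\le k,\qquad 0<\fro W\le\lambda\sqrt k,\qquad \ip W{\Xs}\ge\mu\fro W .
\end{equation}

\begin{lemma}\label{lem:opt}
Assume \eqref{eq:W} and $f(X)\le f(\Xs)$. Choose a unimodular $\zeta\in\F$ with $\ip{\Xs}{\zeta X}\ge0$, and write $\zeta X=(1+h)\Xs+D$ with $h$ real and $\ip{\Xs}D=0$. Then
\[
R:=|h|+\nk D+\frac{\nuc D}{\sqrt k}\ \le\ 2h+\frac5\mu\nk D .
\]
\end{lemma}

The third lemma supplies the weights.

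\begin{lemma}\label{lem:weights}
Let $g$ be a standard Gaussian vector in $\F^n$, let $x$ be a unit vector, and let $\rho\ge1$. For every $p\perp x$ with $\norm p_2\le\rho$ there is a function $t$ such that
\[
0\le t(g)\le C\rho^4\,\mathbf 1\{|\ip gx|\le1\},
\qquad
\E\big[t(g)\,\ip gx\,g\big]=x+p .
\]
\end{lemma}

Let $\Phi_1,\dots,\Phi_M$ be independent copies of a random matrix $\Phi$. For $B\ge1$, define
\[
\cK_B=\Big\{\E\big[t\,\ip{\Phi}{\Xs}\,\Phi\big]\ :\ t\text{ a random variable with }0\le t\le B\,\mathbf 1\{|\ip\Phi{\Xs}|\le1\}\Big\}.
\]
This set is convex and increases with $B$. By conditioning on $\Phi$, we may always take $t$ to be a function of $\Phi$. We write $P'=P-\ip{\Xs}P\Xs$ for the part of $P$ orthogonal to $\Xs$, and $\norm Z_{\psi_1}=\sup_{j\ge1}j^{-1}(\E|Z|^j)^{1/j}$.

\begin{theorem}\label{thm:general}
Suppose that for every $P\in\cS_k$,
\begin{equation}\label{eq:hyp}
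\norm{\ip\Phi P}_{\psi_1}\le B
\qquad\text{and}\qquad
\Xs+\tfrac5\mu P'\in\cK_B .
\end{equation}
If $M\ge CB^4k(d_1+d_2)$, then the following holds with probability at least $1-e^{-cM/B^4}$. For all noise values, all $\epsilon\ge0$, and all $X_0,\lambda$ satisfying \eqref{eq:W}, the program \eqref{eq:prog} has a solution, and every solution obeys $\dist(\widehat X,\Xs)\le2B\nu$.
\end{theorem}

\begin{proof}
Put $G_m=\ip{\Phi_m}{\Xs}\Phi_m$. For each $P\in\cQ$, let $t_P$ be a weight function given by \eqref{eq:hyp}, and set
\[
Y_P=\frac1M\sum_{m=1}^Mt_P(\Phi_m)\,G_m,\qquad\text{so that}\qquad \E Y_P=\Xs+\tfrac5\mu P'.
\]
For $Q\in\cQ$ we have $|t_P(\Phi_m)\ip Q{G_m}|\le B|\ip{\Phi_m}Q|$, which has $\psi_1$ norm at most $B^2$. Bernstein's inequality \eqref{eq:bern} shows that $\re\ip Q{\E Y_P-Y_P}>1/8$ has probability at most $2e^{-c_0M/B^4}$. There are at most $81^{2k(d_1+d_2)}$ pairs $(P,Q)$. A union bound and Lemma~\ref{lem:norm}(ii) therefore give, with the stated probability,
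\begin{equation}\label{eq:event}
\nk{\E Y_P-Y_P}\le\tfrac14\qquad\text{for all }P\in\cQ .
\end{equation}
The rest of the argument is deterministic.

Let $X$ be feasible with $f(X)\le f(\Xs)$. Take $\zeta,h,D,R$ from Lemma~\ref{lem:opt}, and put $H=\zeta X-\Xs=h\Xs+D$. Expanding the square $|\ip{\Phi_m}{\Xs+H}|^2$ gives
\[
2\re\ip{G_m}H\le|\ip{\Phi_m}X|^2-|\ip{\Phi_m}{\Xs}|^2\le\big(|\ip{\Phi_m}X|^2-y_m\big)_++(\xi_m)_+ .
\]
The right-hand sides are nonnegative, and by feasibility their average is at most $\nu$. Since $0\le t_P\le B$, it follows that $2\re\ip{Y_P}H\le B\nu$ for every $P\in\cQ$.

Now choose $P\in\cQ$ with $\nk D\le2\re\ip PD$. Lemma~\ref{lem:norm}(i), \eqref{eq:event} and $\Xs\in\cS_k$ give $|\ip{\E Y_P-Y_P}H|\le R/4$. Hence, by Lemma~\ref{lem:opt},
\[
R\ \le\ 2\Big(h+\frac5\mu\re\ip PD\Big)\ =\ 2\re\ip{\E Y_P}H\ \le\ 2\re\ip{Y_P}H+\frac R2\ \le\ B\nu+\frac R2 .
\]
Thus $\dist(X,\Xs)\le\fro H\le R\le2B\nu$.

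The feasible points with $f(X)\le f(\Xs)$ form a closed set that contains $\Xs$, and we have just shown that this set is bounded. So a minimizer exists, and every minimizer obeys the bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

We apply Theorem~\ref{thm:general} with $k=\lceil4r/\lambda^2\rceil$ and $\mu=0.04$. Choose the sign of $X_0$ so that $\fro{X_0-\Us\Vs^\top}\le\delta\sqrt r$. We have $\rank W\le2r\le k$. Since \eqref{eq:anchorr} implies $\delta\le1-\lambda$,
\[
\fro W\le(1-\lambda+\delta)\sqrt r\le2(1-\lambda)\sqrt r\le\lambda\sqrt k .
\]
The largest singular value of $\Xs$ is at least $1/\sqrt r$, so $\nuc{\Xs}\ge\sqrt r/\kappa$. Therefore
\[
\ip W{\Xs}\ge(1-\lambda)\nuc{\Xs}-\delta\sqrt r\ge(1-\lambda)\sqrt r\,\Big(\frac1\kappa+0.45\kappa-1.26\Big)\ge0.08\,(1-\lambda)\sqrt r ,
\]
because $1/\kappa+0.45\kappa\ge2\sqrt{0.45}>1.34$. This proves \eqref{eq:W}.

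For $P\in\cS_k$, the variable $\ip\Phi P$ is centered Gaussian with variance at most $1$. Lemma~\ref{lem:weights}, with $g=\Phi$, $x=\Xs$, $p=125P'$ and $\rho=125$, gives the second condition in \eqref{eq:hyp}. So \eqref{eq:hyp} holds with a numerical constant $B$. \qed

\subsection{Proof of Theorem~\ref{thm:rank1}}

We apply Theorem~\ref{thm:general} with $k=2$ and $\mu=0.1$. Choose the phase of $X_0$ so that $\ip{X_0}{uv^*}\ge0$. Then $\fro{X_0-uv^*}\le0.2$ and $\ip{X_0}{uv^*}=1-\frac12\fro{X_0-uv^*}^2\ge0.98$. Hence \eqref{eq:W} holds:
\[
\rank W\le2,\qquad\fro W\le1.2-\lambda\le0.7\le\lambda\sqrt2,\qquad\ip W{\Xs}\ge0.98-\lambda\ge0.08 .
\]

Let $P\in\cS_2$. By the singular value decomposition, $\ip\Phi P=a^*Pb$ is a sum of two products of independent centered Gaussians of variance at most $1$. Its $\psi_1$ norm is thus bounded by a numerical constant.

For the second condition in \eqref{eq:hyp}, observe the factorization
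\[
\ip\Phi{\Xs}\,\Phi=\big(\ip au\,a\big)\big(\ip bv\,b\big)^*,\qquad|\ip\Phi{\Xs}|=|\ip au|\,|\ip bv| .
\]
Apply Lemma~\ref{lem:weights} with $\rho=200$ to $(a,u)$ and to $(b,v)$, and multiply the two weights. Since $a$ and $b$ are independent, there is a numerical constant $B$ such that
\[
(u+p)(v+q)^*\in\cK_B\qquad\text{for all }p\perp u,\ q\perp v\text{ of norm at most }200 .
\]
In particular, $\cK_B$ contains $\Xs+pv^*$ and $\Xs+uq^*$. It also contains $\Xs+pq^*$, the average of the two matrices obtained from $(p,q)$ and $(-p,-q)$. Now
\[
P'=(I-uu^*)Pvv^*+uu^*P(I-vv^*)+(I-uu^*)P(I-vv^*),
\]
and the last term has rank at most $2$. Hence $P'=p_0v^*+uq_0^*+p_1q_1^*+p_2q_2^*$, where all $p_i\perp u$ and $q_i\perp v$ have norm at most $1$. Consequently $\Xs+50P'$ is the average of four elements of $\cK_B$, and lies in $\cK_B$. Theorem~\ref{thm:general} now gives the bound on $\beta:=\dist(\widehat X,\Xs)$.

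Finally, let $\widehat\sigma=\norm{\widehat X}\ge1-\beta$. Since $\widehat\sigma\widehat u=\widehat X\widehat v$ and $(I-uu^*)\Xs=0$, we have
\[
(1-\beta)\sin\angle(\widehat u,u)\le\norm{(I-uu^*)\widehat X\widehat v}_2\le\beta .
\]
As a sine is at most $1$, this gives $\sin\angle(\widehat u,u)\le2\beta$. The same argument applies to $\widehat v$. \qed

\section{Discussions}

The numerical thresholds in the two theorems serve only to verify \eqref{eq:W}. For instance, the restriction $\kappa\le2.8$ implicit in \eqref{eq:anchorr} can be dropped. If $\delta/(1-\lambda)\le1/(2\kappa)$, the computation in the proof of Theorem~\ref{thm:gauss} gives \eqref{eq:W} with $\mu=1/(3\kappa)$. The theorem then holds for every $\kappa$, with $C_0$, $C_1$ and $1/c$ polynomial in $\kappa$.

We have not tried to optimize the constants, and they are large. The argument determines the order of the sample complexity, but not the location of the phase transition observed in \cite{LBER}.

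\appendix

\section{Standard tools}

We use two textbook estimates.

\emph{Bernstein's inequality} \cite[Corollary~5.17 and Remark~5.18]{Ver}. If $Z_1,\dots,Z_M$ are independent real random variables with $\norm{Z_m}_{\psi_1}\le K$, then for $0<\tau\le K$,
\begin{equation}\label{eq:bern}
\mathbb P\Big(\Big|\frac1M\sum_{m=1}^M(Z_m-\E Z_m)\Big|>\tau\Big)\le2e^{-cM\tau^2/K^2}.
\end{equation}

\emph{The volume bound} \cite[Proposition~C.3]{FR}. The unit ball of an $n$-dimensional real normed space contains a $\frac14$-net of itself, in that norm, with at most $9^n$ points.

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

(i) Let $A_k$ be the part of the singular value decomposition of $A$ formed by its $k$ largest singular values. Then $\fro{A_k}=\nk A$ and $\norm{A-A_k}\le\nk A/\sqrt k$. The claim follows from $|\ip AD|\le\fro{A_k}\nk D+\norm{A-A_k}\nuc D$. For the consequence, take $A=D$ and use $\nk D\le\fro D$.

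(ii) The elements of $\cS_k$ are exactly the products $A_1A_2$ with $A_1\in\F^{d_1\times k}$, $\norm{A_1}\le1$, and $A_2\in\F^{k\times d_2}$, $\fro{A_2}\le1$. Take $\frac14$-nets of these two unit balls, and let $\cQ$ consist of the products of net points. Then $|\cQ|\le9^{2k(d_1+d_2)}$. Given $D$, choose $A_1,A_2$ with $\re\ip{A_1A_2}D=\nk D$, and let $N_1,N_2$ be the nearest net points. Both terms on the right of
\[
A_1A_2-N_1N_2=(A_1-N_1)A_2+N_1(A_2-N_2)
\]
lie in $\frac14\cS_k$. Hence $\re\ip{N_1N_2}D\ge\frac12\nk D$. \qed

\section{Proof of Lemma~\ref{lem:opt}}\label{app:opt}

Write $A_\perp=(I-\Us\Us^*)A(I-\Vs\Vs^*)$, $s=\nk D$ and $\omega=\ip W{\Xs}$. If $U_1\Sigma_1V_1^*$ is a compact singular value decomposition of $X_\perp$, then $\Us\Vs^*+U_1V_1^*$ has operator norm $1$. Pairing this matrix with $X$ gives $\nuc X\ge\re\ip{\Us\Vs^*}X+\nuc{X_\perp}$. Therefore
\[
-\omega=f(\Xs)\ge f(X)\ge\lambda\nuc{X_\perp}-|\ip WX| .
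\]
The last expression does not change when $X$ is replaced by $\zeta X$, and $(\zeta X)_\perp=D_\perp$. Since $1+h\ge0$ and $\rank W\le k$,
\[
\lambda\nuc{D_\perp}\le|\ip W{\zeta X}|-\omega\le h\omega+\fro W\,s\le\omega\,(h+s/\mu).
\]
As $0<\omega\le\fro W\le\lambda\sqrt k$, we obtain $\nuc{D_\perp}/\sqrt k\le h+s/\mu$. In particular $h\ge-s/\mu$, and so $|h|\le h+2s/\mu$.

The matrix $D_T=D-D_\perp$ is an orthogonal projection of $D$ and has rank at most $2r\le k$. Hence $\fro{D_T}^2=\ip{D_T}D\le\fro{D_T}\,s$, which gives $\nuc{D_T}\le\sqrt k\,s$. Adding these estimates,
\[
R\le(h+2s/\mu)+s+(h+s/\mu+s)\le2h+5s/\mu .\tag*{\qedsymbol}
\]

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

Let $\alpha=|\ip gx|$. Then
\[
\ip gx\,g=\alpha^2x+\alpha g',\qquad g'=\frac{\ip gx}{\alpha}\,(I-xx^*)g .
\]
The vector $(I-xx^*)g$ is independent of $\ip gx$, and its law is invariant under unimodular scalars. So $g'$ is a standard Gaussian vector in $x^\perp$, independent of $\alpha$.

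Suppose that $p\ne0$, and put $z=p/\norm p_2$ and $\gamma=\re\ip z{g'}$. The variable $\gamma$ is centered normal with variance $1$ or $\frac12$, so $\E|\gamma|\ge1/\sqrt\pi>\frac12$. The vector $g'-\gamma z$ is centered and independent of $\gamma$, so $\E[\sgn(\gamma)g']=\E|\gamma|\,z$. With $J=\mathbf 1\{\alpha\le1/(2\rho)\}$ and $\theta\in[0,1]$, define
\[
t(g)=\frac{J\,(1+\theta\sgn\gamma)}{\E[J\alpha^2]} .
\]
By independence,
\[
\E\big[t(g)\,\ip gx\,g\big]=x+\theta\,\frac{\E[J\alpha]\,\E|\gamma|}{\E[J\alpha^2]}\,z .
\]
The fraction is at least $\rho$, because $J\alpha^2\le J\alpha/(2\rho)$. Some $\theta\in[0,1]$ therefore makes the right-hand side equal to $x+p$. If $p=0$, take $t(g)=J/\E[J\alpha^2]$.

In either case $0\le t\le2J/\E[J\alpha^2]$. The density of $\alpha$ at $\tau\in[0,1]$ is at least $c\tau$ over both fields, so $\E[J\alpha^2]\ge c_0\rho^{-4}$. This gives the required bound on $t$. \qed

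\begin{thebibliography}{99}
\small

\bibitem{AAH} A.~Ahmed, A.~Aghasi and P.~Hand, Blind deconvolutional phase retrieval via convex programming, \emph{Adv. Neural Inf. Process. Syst.} 31 (2018). arXiv:1806.08091.

\bibitem{ARR} A.~Ahmed, B.~Recht and J.~Romberg, Blind deconvolution using convex programming, \emph{IEEE Trans. Inform. Theory} 60 (2014), 1711--1732.

\bibitem{BR17} S.~Bahmani and J.~Romberg, Phase retrieval meets statistical learning theory: a flexible convex relaxation, \emph{Proc. AISTATS} (2017).

\bibitem{BR19} S.~Bahmani and J.~Romberg, Solving equations of random convex functions via anchored regression, \emph{Found. Comput. Math.} 19 (2019). arXiv:1702.05327.

\bibitem{CL} E.~J. Cand\`es and X.~Li, Solving quadratic equations via PhaseLift when there are about as many equations as unknowns, \emph{Found. Comput. Math.} 14 (2014). arXiv:1208.6247.

\bibitem{CP} E.~J. Cand\`es and Y.~Plan, Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements, \emph{IEEE Trans. Inform. Theory} 57 (2011).

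\bibitem{FR} S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.

\bibitem{GS} T.~Goldstein and C.~Studer, PhaseMax: convex phase retrieval via basis pursuit, \emph{IEEE Trans. Inform. Theory} 64 (2018). arXiv:1610.07531.

\bibitem{Gro} D.~Gross, Recovering low-rank matrices from few coefficients in any basis, \emph{IEEE Trans. Inform. Theory} 57 (2011).

\bibitem{HVa} P.~Hand and V.~Voroninski, An elementary proof of convex phase retrieval in the natural parameter space via the linear program PhaseMax, arXiv:1611.03935 (2016).

\bibitem{HVb} P.~Hand and V.~Voroninski, Compressed sensing from phaseless Gaussian measurements via linear programming in the natural parameter space, arXiv:1611.05985 (2016).

\bibitem{JZ} M.~Junge and Q.~Zeng, Noncommutative Bennett and Rosenthal inequalities, \emph{Ann. Probab.} 41 (2013).

\bibitem{Lat} R.~Lata{\l}a, Estimates of moments and tails of Gaussian chaoses, \emph{Ann. Probab.} 34 (2006).

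\bibitem{LBER} K.~Lee, S.~Bahmani, Y.~C. Eldar and J.~Romberg, Phase retrieval of low-rank matrices by anchored regression, \emph{Inf. Inference} 10 (2021), 285--332. Numbering refers to arXiv:1910.11477.

\bibitem{PV} Y.~Plan and R.~Vershynin, Robust 1-bit compressed sensing and sparse logistic regression: a convex programming approach, \emph{IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{SAH} F.~Salehi, E.~Abbasi and B.~Hassibi, Learning without the phase: regularized PhaseMax achieves optimal sample complexity, \emph{Adv. Neural Inf. Process. Syst.} 31 (2018), 8641--8652.

\bibitem{Ver} R.~Vershynin, Introduction to the non-asymptotic analysis of random matrices, in \emph{Compressed Sensing: Theory and Applications}, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
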